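\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dehn}{\mathcal{D}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Convex Polyhedra Whose Unfoldings Cannot Tile Periodically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every convex polyhedron with four or more vertices has no unfolding that tiles the plane periodically. The cuts may cross faces, and the tiles may be different unfoldings, reflected or rescaled. In particular, almost no tetrahedron can be unfolded and refolded into a tetrahedron with congruent faces, answering a question of Demaine et al. The obstruction is the rank of a twisted form of the Dehn invariant. For five or more vertices, the same invariant also excludes nonperiodic tilings that have finitely many pairs of touching tiles up to translation.
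\end{abstract}

\section{Introduction}

When the surface of a convex polyhedron is cut along a tree through its vertices, it can be laid flat. If it does not overlap itself, the result is an \emph{unfolding}. Every convex polyhedron has an unfolding, provided that the cuts may cross its faces~\cite{AroORo-92,DemORo-07}. To cut many paper models from one sheet without waste, we would like more: an unfolding that tiles the plane.

Many familiar polyhedra have one. The Latin cross, an unfolding of the cube, is a tile. Akiyama~\cite{Aki-07} showed that every unfolding of a \emph{tetramonohedron}, a tetrahedron with four congruent faces, tiles the plane periodically. Akiyama et al.~\cite{AkiKuwLan-11} determined which convex polyhedra with regular faces have a tiling unfolding cut along their edges, and similar questions have been studied for polycubes~\cite{DiaORo-15,LanWin-16}. With cuts along edges, each polyhedron has finitely many unfoldings to test. With arbitrary cuts, the unfoldings form continuous families of unbounded dimension, and one might expect that some member of these families could always be made to tile. We know of no convex polyhedron for which this was previously ruled out, even for periodic tilings.

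A special case arises in the study of \emph{refolding}, in which one polyhedron is cut open and glued back together to form another. Demaine, Demaine, Diomidova, Kamata, Uehara, and Zhang~\cite{DemDemDio-21} refolded doubly covered triangles, doubly covered regular polygons, and regular prismatoids into tetramonohedra in one step, and arbitrary tetrahedra in three steps. They asked whether any convex polyhedron fails to refold into a tetramonohedron. If none did, every convex polyhedron would have a periodically tiling unfolding, and any two of equal area would be three refoldings apart. Demaine and Kamata~\cite{DemKam-26} recently proved that almost all pairs of convex polyhedra have no common unfolding. However, their theorem restricts the sets of vertices whose curvatures sum to multiples of $\pi$. Each vertex of a tetramonohedron has curvature exactly $\pi$, so it does not apply to any pair that includes one.

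Our tool is a relative of the \emph{Dehn invariant}, a tensor that must vanish for any polyhedron that tiles space~\cite{LagMoe-95}. In the plane, the corresponding tensors do not vanish for tiles, but they can be forced to have small rank. Eppstein~\cite{Epp-22} compared the Dehn invariant of an orthogonal polygon with that of a fundamental region, and showed that it has rank at most two when the polygon can be orthogonally dissected into a periodic tile. We use the same kind of comparison. For unfoldings, two further difficulties arise. The tiles need not meet edge to edge, so the invariant must be unaffected by subdividing edges. They may also be rotated arbitrarily, so we must prevent the invariants of different tiles from cancelling.

\subsection{New results}

Our main result is that a generic convex polyhedron with at least four vertices has no periodic tiling by its unfoldings (Corollary~\ref{cor:generic}). This applies, for instance, to every convex polyhedron whose vertex coordinates are algebraically independent. We place no bound on the number of cuts or on the number of tiles in a period. The tiles may be different unfoldings of different sizes, and may be reflected. The number four is optimal, and the method also gives an explicit example with algebraic coordinates, a doubly covered pentagon. It follows that almost no tetrahedron refolds into a tetramonohedron (Corollary~\ref{cor:refold}).

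To prove this, we define a twisted Dehn invariant as the difference between two area-like quantities, one for a polygon and one for a rearrangement of its edges. Subdividing an edge changes both by the same amount (Lemma~\ref{lem:subdivide}), and the invariant is additive over the tiles of any tiling (Lemma~\ref{lem:additive}). For an unfolding, we express the invariant as a sum of squares whose rank depends only on the polyhedron (Theorem~\ref{thm:rank}). The nonnegativity in this step comes from a Galois conjugation argument of Demaine and Kamata~\cite{DemKam-26}, which we refine to determine the rank. A generic polyhedron with $n$ vertices has rank $n-2$, while a periodic tiling forces the rank to be at most two, with an additional constraint in the case of equality (Theorem~\ref{thm:periodic}).

We extend the rank bound to nonperiodic tilings in which there are finitely many pairs of touching tiles up to translation (Theorem~\ref{thm:flc}). This class includes the tilings by the aperiodic hat tile~\cite{SmiMyeKap-24}. Our methods do not cover tilings with infinitely many such pairs, and we leave that case open.

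\section{Unfoldings and tilings}

We identify the plane with $\CC$. By a \emph{convex polyhedron} we mean the oriented surface of a three-dimensional convex polytope, or a doubly covered convex polygon. The \emph{curvature} $\kappa_v$ of a point $v$ is $2\pi$ minus the total angle around it. It lies in $(0,2\pi)$ at the vertices, is zero elsewhere, and sums to $4\pi$. We write $z_v=e^{i\kappa_v}$, and $z_X=\prod_{v\in X}z_v$ for a set $X$ of vertices.

\begin{definition}
A \emph{cut tree} of a convex polyhedron $S$ is a finite tree, embedded in $S$ with geodesic edges, whose nodes include all vertices of $S$. Its complement is a flat open disk. An \emph{unfolding} is an isometric embedding of this disk in the plane, preserving its orientation. Its \emph{boundary walk} goes counterclockwise around it, and has two edges for each edge of the tree. We allow the boundary to touch itself.
\end{definition}

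We describe a walk by its sequence of edge vectors. The following standard fact says how the two copies of each cut are related.

\begin{lemma}
\label{lem:gluing}
Suppose that the boundary walk follows a tree edge with vector $e$, tours the subtree beyond that edge, and returns along the same tree edge with vector $e'$. If $X$ is the set of vertices in the subtree, then $e'=-z_Xe$.
\end{lemma}

\begin{proof}
The two vectors have equal length, so we compare their directions, by induction on the size of the subtree. Let the edge lead to a node $v$ of degree $d$. The walk passes through $d$ corners at $v$, with angles summing to $2\pi-\kappa_v$, and a corner of angle $\alpha$ multiplies its direction by $-e^{-i\alpha}$. Between these corners it makes $d-1$ excursions, and an excursion to a subtree with vertex set $Y$ multiplies its direction by $-z_Y$. The product of these $2d-1$ factors is $-z_X$.
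\end{proof}

\begin{definition}
A \emph{tiling by unfoldings of $S$} is a locally finite plane graph with straight edges, each of whose faces (the \emph{tiles}) is an unfolding of a polyhedron similar to $S$ or to its mirror image. It is \emph{periodic} if it is invariant under two linearly independent translations.
\end{definition}

A corner of one tile may lie in the middle of a side of another. Thus, the walk around a face of this graph agrees with the boundary walk of the unfolding only after subdividing edges.

\section{Generic polyhedra}

Let $S$ have vertices $v_1,\dots,v_n$. Let $Z$ be the multiplicative group generated by the numbers $z_v$, and let $K=\QQ(Z)$. Because $\bar z_v=z_v^{-1}$, the field $K$ is closed under complex conjugation.

Place one small piece of $S$ in the plane. Any path that starts in this piece, and avoids the vertices except possibly at its end, can then be developed into the plane. A \emph{developed vertex} is the endpoint of the development of a path that ends at a vertex. Developing along closed paths produces a group of plane isometries, the \emph{holonomy group}, and the developed copies of each vertex form one orbit of this group.

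\begin{definition}
The \emph{period space} $V$ of $S$ is the $K$-vector space spanned by all differences of developed vertices. Its dimension over $K$ is the \emph{period rank} $\rho(S)$.
\end{definition}

A different initial placement rotates $V$. Scaling or reflecting $S$ scales or conjugates $V$. None of these operations changes $Z$, $K$, or $\rho(S)$. When we consider a specific unfolding, we use the placement given by that unfolding.

\begin{lemma}
\label{lem:dimension}
For every convex polyhedron with $n$ vertices, $\rho(S)\le n-2$.
\end{lemma}

\begin{proof}
The fundamental group of $S$ minus its vertices is generated by $n$ loops, one around each vertex, whose product is trivial. Therefore, after choosing the order and orientation of these loops, the holonomy group is generated by rotations
\[x\mapsto z_{v_j}x+(1-z_{v_j})c_j\]
whose product is the identity, where $c_j$ is a developed copy of $v_j$. Choose the origin at $c_n$. The $K$-span of $c_1,\dots,c_{n-1}$ is preserved by all of these rotations, so it equals $V$. The vanishing of the translation part of their product is a $K$-linear relation among $c_1,\dots,c_{n-1}$. Its coefficients are nonzero, because $z_{v_j}\ne 1$.
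\end{proof}

Our invariant needs two assumptions on the curvatures. The second is the condition that Demaine and Kamata impose on one member of a Galois separated pair~\cite{DemKam-26}.

\begin{definition}
We call $S$ \emph{admissible} if both of the following hold:
\begin{itemize}
\item The group $Z$ does not contain $-1$.
\item There is a field embedding $\sigma\colon K\to\CC$ such that $\sigma(z_v)=e^{i\theta_v}$ for each vertex $v$, where the numbers $\theta_v$ are positive and sum to $2\pi$.
\end{itemize}
\end{definition}

Such an embedding maps $Z$ into the unit circle, and therefore commutes with complex conjugation.

\begin{definition}
We call $S$ \emph{generic} if it has a geodesic triangulation, on its $n$ vertices, whose $3n-6$ edge lengths are algebraically independent over $\QQ$.
\end{definition}

If the vertex coordinates of a convex polytope are algebraically independent, then its faces are triangles. By Dehn's infinitesimal rigidity theorem~\cite{Deh-16}, its $3n-6$ squared edge lengths, as polynomials in the coordinates, have a Jacobian of full rank. These polynomials and their values are therefore algebraically independent. Thus, the polytopes that are not generic have coordinates in a set of measure zero.

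\begin{lemma}
\label{lem:generic}
A generic convex polyhedron with $n$ vertices is admissible and has period rank $n-2$. If $n\ge 4$, its period space has no basis consisting of vectors parallel to a single real line.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_\rho$ be a basis of $V$, rotated so that $b_1$ is real. Each edge of the triangulation develops to a vector in $V$, so its squared length belongs to the field
\[K(b_1,b_2,\bar b_2,\dots,b_\rho,\bar b_\rho).\]
Let $t$ be the transcendence degree of $K$. Since $\prod z_v=1$, we have $t\le n-1$. By genericity and Lemma~\ref{lem:dimension},
\[3n-6\le t+2\rho-1\le (n-1)+2(n-2)-1=3n-6.\]
Hence $t=n-1$ and $\rho=n-2$. If all basis vectors were real, the same count would give $3n-6\le t+\rho=2n-3$, which is false for $n\ge 4$.

Because $t=n-1$, the numbers $z_{v_1},\dots,z_{v_{n-1}}$ are algebraically independent. They generate $Z$, which is therefore torsion-free and omits $-1$. Choose positive numbers $\theta_{v_1},\dots,\theta_{v_{n-1}}$, with sum less than $2\pi$, for which the values $e^{i\theta_{v_j}}$ are algebraically independent; almost every choice works. Mapping $z_{v_j}$ to $e^{i\theta_{v_j}}$ defines $\sigma$, and we choose $\theta_{v_n}$ to make the total $2\pi$.
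\end{proof}

Transcendental numbers are not essential. Let $\zeta=e^{2\pi i/5}$, and consider the equiangular pentagon with edge vectors $\ell_k\zeta^k$, where
\[\ell_k=5+\sqrt2\cos\frac{4\pi k}{5}+\sqrt3\sin\frac{4\pi k}{5},\qquad k=0,\dots,4.\]
These lengths are positive, and the edge vectors sum to zero.

\begin{observation}
\label{obs:pentagon}
The double cover of this pentagon is admissible and has period rank three.
\end{observation}

\begin{proof}
Each vertex has curvature $4\pi/5$, so $z_v=\zeta^2$, the group $Z$ has order five, and $K=\QQ(\zeta)$. The automorphism $\zeta\mapsto\zeta^3$ gives $\theta_v=2\pi/5$. The period space contains each $\ell_k$. Taking the discrete Fourier transform of these five numbers shows that it contains $1$, $\sqrt2$, and $\sqrt{-3}$. These are linearly independent over $K$, because the only quadratic subfield of $K$ is $\QQ(\sqrt5)$, so none of $2$, $-3$, or $-6$ is a square in $K$. The matching upper bound is Lemma~\ref{lem:dimension}.
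\end{proof}

\section{The twisted Dehn invariant}
\label{sec:invariant}

From now on we fix an admissible polyhedron $S$ and its embedding $\sigma$. For a sequence of vectors $x_1,\dots,x_m$, let
\[\area(x_1,\dots,x_m)=\frac12\sum_{j<k}\im(\bar x_jx_k).\]
This is the signed area of the walk with these edges, closed by a chord from its end to its start. Reversing a walk negates its area. If walks $\gamma$ and $\delta$ have total displacements $x$ and $y$, then
\begin{align}
\area(\gamma\delta)&=\area(\gamma)+\area(\delta)+\tfrac12\im(\bar xy),\label{eq:concatenate}\\
\area(\gamma\delta\gamma^{-1}\delta^{-1})&=\im(\bar xy).\label{eq:commutator}
\end{align}
Inserting a closed walk anywhere in another walk adds their areas.

We will transform the edges of a walk in two ways. For the first, choose one representative of each coset of $\pm Z$ in the unit circle. Because $-1\notin Z$, every nonzero vector $e$ has a unique expression $e=tzu$, where $t$ is real, $z\in Z$, and $u$ is a representative.

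\begin{definition}
The \emph{twist} of $e=tzu$ is $\tilde e=tu=z^{-1}e$. The twist $\tilde\gamma$ of a walk $\gamma$ is obtained by twisting each of its edges. A walk is \emph{balanced} if both it and its twist are closed.
\end{definition}

Twisting commutes with negation, rotates parallel vectors by the same element of $Z$, and gives the same result for $e$ as for $ze$ when $z\in Z$.

For the second transformation, let $\Lambda$ be the complex vector space of additive maps $\lambda\colon\CC\to\CC$ that satisfy $\lambda(kx)=\sigma(k)\lambda(x)$ for all $k\in K$. The values of such a map on a $K$-basis may be chosen freely. Therefore, if $V$ is a $K$-subspace of dimension $\rho$, the maps that vanish on it form a subspace $V^\perp\subseteq\Lambda$ of complex codimension $\rho$, and a vector belongs to $V$ exactly when all of these maps vanish on it. We write $\lambda\gamma$ for the walk obtained by applying $\lambda$ to each edge of $\gamma$.

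\begin{definition}
The \emph{twisted Dehn invariant} of a balanced walk $\gamma$ is the Hermitian form on $\Lambda$ given by
\[\dehn_\gamma(\lambda)=\area(\lambda\tilde\gamma)-\area(\lambda\gamma).\]
\end{definition}

To see this as a tensor, write $x\wedge y=\bar x\otimes y-\bar y\otimes x$ in $\CC\otimes_K\CC$. For a walk with edges $e_j$, consider
\[\sum_{j<k}\bigl(\tilde e_j\wedge\tilde e_k-e_j\wedge e_k\bigr).\]
Choosing a $K$-basis for the span of the edges turns this tensor into a finite matrix over $K$. Applying $\sigma$ to its entries and dividing by $4i$ gives the matrix of $\dehn_\gamma$, so the tensor and the form have the same rank. The untwisted sum is an analogue of the $J$-invariant of Kenyon and Smillie~\cite{KenSmi-00}. By itself it would not suffice for us, because it changes when an edge is subdivided.

\section{Subdivision and additivity}

The twisted term is there to cancel that change.

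\begin{lemma}
\label{lem:subdivide}
Subdividing an edge of a closed walk $\gamma$ does not affect whether it is balanced. If it is balanced, subdivision changes neither $\dehn_\gamma$ nor $\area(\tilde\gamma)$.
\end{lemma}

\begin{proof}
Split an edge $e$ into parallel edges $e'$ and $e''$. Twisting multiplies all three by the same $z\in Z$, so it splits $\tilde e$ into parallel edges $\tilde e'$ and $\tilde e''$. This preserves the displacement and area of $\tilde\gamma$. The value $\area(\lambda\gamma)$ increases by $\frac12\im\bigl(\overline{\lambda(e')}\lambda(e'')\bigr)$. The value $\area(\lambda\tilde\gamma)$ increases by the same amount multiplied by $|\sigma(z)|^2=1$.
\end{proof}

\begin{lemma}
\label{lem:balanced}
The boundary walk $\gamma$ of an unfolding of $S$, with its edges taken from the cut tree, is balanced. It satisfies $\area(\tilde\gamma)=0$ and $\dehn_\gamma(\lambda)=-\area(\lambda\gamma)$.
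\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gluing}, the two copies of each tree edge have opposite twists. Removing leaves of the tree one at a time therefore reduces $\tilde\gamma$ to the empty walk, by deleting consecutive pairs of opposite edges. The same is true of $\lambda\tilde\gamma$. Hence both are closed and have area zero.
\end{proof}

By these two lemmas, we may write $\dehn_P$ for the invariant of a tile $P$, without specifying how its sides are subdivided.

\begin{lemma}
\label{lem:additive}
In a tiling by unfoldings of $S$, every closed walk $\gamma$ along edges is balanced, has $\area(\tilde\gamma)=0$, and satisfies
\[\dehn_\gamma=\sum_P\wind(\gamma,P)\,\dehn_P,\]
where $\wind(\gamma,P)$ is the winding number of $\gamma$ around the tile $P$.
\end{lemma}

\begin{proof}
The tiling is a cell decomposition of the plane, which is simply connected. Thus $\gamma$ can be built from the empty walk by inserting or deleting an edge followed by its reverse, and by inserting the walk around a tile, in either direction. Each of these subwalks is balanced and has a twist of area zero. Because inserting a closed walk adds its area, each step changes the two sides of the formula equally.
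\end{proof}

\section{The rank of an unfolding}

For fixed curvatures, the area of a convex polyhedron is a Hermitian form of signature $(1,n-3)$ in suitable coordinates~\cite{Thu-98}, and Galois conjugation can change this signature~\cite{DelMos-86}. Demaine and Kamata proved that the conjugate area of an unfolding is nonpositive when the conjugate curvatures are positive and sum to $2\pi$~\cite[Lemma~5.3]{DemKam-26}. We follow their method of merging rotations in pairs, keeping track of the terms that it produces in order to identify the kernel of the form.

\begin{theorem}
\label{thm:rank}
Let $P$ be an unfolding of an admissible polyhedron $S$ with $n$ vertices and period space $V$. Then there are vectors $w_1,\dots,w_{n-2}$ spanning $V$ over $K$, and positive numbers $m_k$, such that
\[\dehn_P(\lambda)=\sum_{k=1}^{n-2}m_k\,|\lambda(w_k)|^2.\]
In particular, $\dehn_P$ is nonnegative, vanishes exactly on $V^\perp$, and has rank $\rho(S)$.
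\end{theorem}

\begin{proof}
A leaf of the cut tree that is not a vertex of $S$ contributes only an edge and its reverse to the boundary walk. We may remove such leaves, so assume that every leaf is a vertex. Root the tree at one of them.

Define a \emph{piece} to be a subwalk $\delta$ of the boundary, from a point $a$ to a point $a'$, together with a nonempty proper subset $X$ of the vertices. Let $\varphi=\frac12\sum_{v\in X}\theta_v$. Then $0<\varphi<\pi$ and $\sigma(z_X)=e^{2i\varphi}\ne 1$, so there is a unique point $c$, the \emph{center} of the piece, with
\[a'-c=z_X(a-c).\]
For a fixed $\lambda$, define the \emph{value} of the piece to be
\[F=-\area(\lambda\delta)-\tfrac14|\lambda(a'-a)|^2\cot\varphi.\]
The last term is minus the signed area of the triangle $\lambda(c),\lambda(a),\lambda(a')$. Thus, $-F$ is the area enclosed by going from $\lambda(c)$ to $\lambda(a)$, following $\lambda\delta$, and returning to $\lambda(c)$. We construct pieces by three operations.

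\begin{itemize}
\item \emph{Start at a vertex.} Take the empty walk at a copy of a vertex $v$, with $X=\{v\}$. Its center is that copy of $v$, and its value is zero.

\item \emph{Add a cut.} Extend a piece by an edge $e$ at its start and an edge $-z_Xe$ at its end, without changing $X$. The center stays the same. The enclosed area changes by two triangles with apex $\lambda(c)$. They are related by a rotation through $2\varphi$ and traversed in opposite directions, so the value also stays the same.

\item \emph{Merge two pieces.} Concatenate two consecutive pieces, whose vertex sets $X_1$ and $X_2$ are disjoint and omit the root, and take the union of these sets.
\end{itemize}

For a merge, let the two pieces have centers $c_1,c_2$, half-angles $\varphi_1,\varphi_2$, and values $F_1,F_2$. Let them meet at $b$, and put $\varphi=\varphi_1+\varphi_2$, $x=\lambda(b-c_1)$, and $y=\lambda(b-c_2)$. The images under $\lambda$ of their displacements are
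\[d_1=2i\sin\varphi_1\,e^{-i\varphi_1}x,\qquad d_2=2i\sin\varphi_2\,e^{i\varphi_2}y.\]
By \eqref{eq:concatenate}, the value $F$ of the merged piece satisfies
\[F-F_1-F_2=\tfrac14\bigl(|d_1|^2\cot\varphi_1+|d_2|^2\cot\varphi_2-|d_1+d_2|^2\cot\varphi\bigr)-\tfrac12\im(\bar d_1d_2).\]
Set $m=\sin\varphi_1\sin\varphi_2/\sin\varphi>0$. On the right side, the coefficient of $|x|^2$ is $\sin^2\varphi_1(\cot\varphi_1-\cot\varphi)=m$, and likewise for $|y|^2$. The remaining terms are
\[-2m\bigl(\cos\varphi\re(e^{i\varphi}\bar xy)+\sin\varphi\im(e^{i\varphi}\bar xy)\bigr)=-2m\re(\bar xy).\]
Therefore
\[F=F_1+F_2+m|x-y|^2=F_1+F_2+m\,|\lambda(c_2-c_1)|^2.\]
The center $c$ of the merged piece is a $K$-affine combination of the old centers, since
\begin{equation}
\label{eq:center}
(1-z_{X_1}z_{X_2})\,c=z_{X_2}(1-z_{X_1})\,c_1+(1-z_{X_2})\,c_2.
\end{equation}

Now process the non-root nodes of the tree from the leaves upward. At each node, if it is a vertex of $S$, start a piece at its first visit. Merge this piece, if present, and the pieces from its children, in their order along the boundary. Then add the cut leading to its parent, which has the required form by Lemma~\ref{lem:gluing}. This uses $n-1$ starts and $n-2$ merges. The final piece is the entire boundary walk, which is closed. Its center is therefore the copy of the root, and its value is $\dehn_P(\lambda)$ by Lemma~\ref{lem:balanced}. This proves the formula, with $w_k$ equal to the difference of centers in the $k$th merge.

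It remains to show that the $K$-span $W$ of these differences is $V$. By \eqref{eq:center}, every center is a $K$-affine combination of developed vertices, so $W\subseteq V$. Again by \eqref{eq:center}, all centers lie in a single coset of $W$. This coset contains a developed copy of each vertex. The isometry that glues together the two sides of a cut is a rotation by some $z_X$ about one of the centers, so it preserves the coset. These gluing isometries generate the holonomy group, because any loop avoiding the vertices can be perturbed to cross the tree transversely, at finitely many points interior to its edges. Hence the coset contains all developed vertices, and $V\subseteq W$.
\end{proof}

\section{Periodic tilings}

Because the invariants of the tiles are nonnegative, they cannot cancel. We can now compare their sum with the invariant of a fundamental region.

\begin{theorem}
\label{thm:periodic}
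Suppose that an admissible polyhedron $S$ has a periodic tiling by unfoldings. Then $\rho(S)\le 2$. If $\rho(S)=2$, then its period space has a basis consisting of two parallel vectors.
\end{theorem}

\begin{proof}
Let $p,q$ be a positively oriented basis for a lattice of translations of the tiling, and let $P_1,\dots,P_N$ represent the orbits of tiles under this lattice. From one vertex of the tiling, choose walks $\gamma$ and $\delta$ with displacements $p$ and $q$. Let $p'$ and $q'$ be the displacements of their twists. By periodicity, $\omega=\gamma\delta\gamma^{-1}\delta^{-1}$ is a closed walk in the tiling.

The winding numbers of $\omega$, summed over the lattice translates of a point in general position, total one. This is clear when $\gamma$ and $\delta$ are replaced by straight segments. Changing the shape of $\gamma$ alters the winding number by a function of the form $f(x)-f(x-q)$, with $f$ of bounded support, and such a function contributes zero to the sum. The same applies to $\delta$. Thus, Lemma~\ref{lem:additive} and \eqref{eq:commutator} give
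\begin{equation}
\label{eq:torus}
\sum_{j=1}^N\dehn_{P_j}(\lambda)=\im\bigl(\overline{\lambda(p')}\lambda(q')\bigr)-\im\bigl(\overline{\lambda(p)}\lambda(q)\bigr).
\end{equation}
They also give $\im(\overline{p'}q')=\area(\tilde\omega)=0$, so $p'$ and $q'$ are linearly dependent over the reals.

Let $V$ be the period space of $P_1$, and let $L\subseteq\Lambda$ be the subspace defined by the two equations
\[\lambda(p')=i\lambda(q'),\qquad\lambda(p)=-i\lambda(q).\]
On $L$, the right side of \eqref{eq:torus} equals $-|\lambda(q')|^2-|\lambda(q)|^2$. By Theorem~\ref{thm:rank}, each term on the left side is nonnegative. So all of these terms vanish on $L$. In particular $L\subseteq V^\perp$, from which $\rho(S)\le 2$.

Now suppose that $\rho(S)=2$. Then $L=V^\perp$. Every map in $L$ vanishes on $q'$, and hence on $p'$, so both of these vectors belong to $V$. If they are independent over $K$, they form the desired basis. Otherwise, one is a multiple of the other by a real element of $K$. Because $\sigma$ commutes with conjugation, it takes this element to a real number, and the first term on the right side of \eqref{eq:torus} is identically zero. The single equation $\lambda(p)=-i\lambda(q)$ would then be enough to force $\lambda\in V^\perp$, contradicting $\rho(S)=2$.
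\end{proof}

\begin{corollary}
\label{cor:generic}
No generic convex polyhedron with four or more vertices has a periodic tiling by unfoldings. Neither does the doubly covered pentagon of Observation~\ref{obs:pentagon}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:generic} and Observation~\ref{obs:pentagon}, these polyhedra are admissible. Each has period rank at least three, or has period rank two and no basis of parallel vectors. Apply Theorem~\ref{thm:periodic}.
\end{proof}

The restriction on the number of vertices is necessary. Cutting a doubly covered triangle along its two shorter sides unfolds it into a quadrilateral, and every quadrilateral tiles periodically. We also note that, because rectangles tile periodically, no rectangular sheet can be cut without waste into finitely many unfoldings of a polyhedron from Corollary~\ref{cor:generic}, even at different scales.

We can now answer the question of Demaine et al.~\cite{DemDemDio-21}. As in their work, the intermediate polygon of a refolding is allowed to overlap itself.

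\begin{corollary}
\label{cor:refold}
No polyhedron from Corollary~\ref{cor:generic} can be refolded into a tetramonohedron. In particular, this holds for almost all tetrahedra.
\end{corollary}

\begin{proof}
A tetramonohedron is the quotient of the plane by the group generated by the $180^\circ$ rotations about the points of a lattice~\cite{Aki-07}. The quotient map is a covering away from the four vertices. Therefore, the complement of any cut tree lifts to disjoint isometric copies of itself, which are the tiles of a periodic tiling. If this disk could also be obtained by cutting $S$, we would have a periodic tiling by unfoldings of $S$.
\end{proof}

\section{Nonperiodic tilings}

Without a fundamental region, we can instead use large squares, as long as we can control the values of $\lambda$ along their boundaries.

\begin{definition}
A tiling has \emph{finite local complexity} if its pairs of touching tiles fall into finitely many classes under translation.
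\end{definition}

\begin{theorem}
\label{thm:flc}
If an admissible polyhedron $S$ has a tiling by unfoldings with finite local complexity, then $\rho(S)\le 2$. Consequently, there is no such tiling for a generic convex polyhedron with five or more vertices, or for the doubly covered pentagon of Observation~\ref{obs:pentagon}.
\end{theorem}

\begin{proof}
The tiling has finitely many translation classes of tiles, represented by $P_1,\dots,P_N$, and finitely many distinct edge vectors. A unit segment meets a bounded number of tiles, so any two vertices $x,y$ of the tiling are connected by a walk of $O(|x-y|+1)$ edges. It follows that only finitely many differences $x-y$ have length at most one. Hence distinct vertices are at distance bounded away from zero, and are connected by a walk of $O(|x-y|)$ edges.

Fix a vertex $x_0$. For each vertex $x$, let $\alpha_\lambda(x)$ and $\beta_\lambda(x)$ be the displacements of $\lambda\gamma$ and $\lambda\tilde\gamma$, where $\gamma$ is a walk from $x_0$ to $x$. By Lemma~\ref{lem:additive}, they do not depend on $\gamma$. They are Lipschitz functions of $x$, and are complex-linear in the restriction of $\lambda$ to the $K$-span of the edge vectors. These restrictions form a finite-dimensional space. Let $\Phi(x)$ list the values of $\alpha_\lambda(x)$ and $\beta_\lambda(x)$ over a basis of this space, and extend $\Phi$ to a Lipschitz function on the plane.

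By the Arzel\`a--Ascoli theorem, the functions $\Phi(Rx)/R$ converge locally uniformly to a Lipschitz function, along some sequence $R\to\infty$. By Rademacher's theorem, the limit is differentiable at some point. Taking smaller and smaller squares around this point, and scaling each by a sufficiently large $R$ from the sequence, gives axis-parallel squares $Q_k$ of side lengths $s_k\to\infty$ on which $\Phi$ is nearly affine. That is, there are real-linear maps $A_\lambda,B_\lambda\colon\CC\to\CC$, depending complex-linearly on $\lambda$, such that for each fixed $\lambda$,
\begin{align*}
\alpha_\lambda(x)-\alpha_\lambda(y)&=A_\lambda(x-y)+o(s_k),\\
\beta_\lambda(x)-\beta_\lambda(y)&=B_\lambda(x-y)+o(s_k),
\end{align*}
uniformly for $x$ and $y$ within any fixed distance of $Q_k$.

Divide the boundary of $Q_k$ into $O(s_k)$ segments of length at most one. Move their endpoints to nearby vertices, and replace each segment by a walk with a bounded number of edges. This produces a closed walk $\gamma_k$. The curve $\lambda\gamma_k$ has length $O(s_k)$, and can be parameterized to stay within distance $o(s_k)$ of a translate of $A_\lambda(\partial Q_k)$. Their signed areas therefore differ by $o(s_k^2)$. Applying the same reasoning to $\lambda\tilde\gamma_k$, we obtain
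\[\lim_{k\to\infty}\frac{\dehn_{\gamma_k}(\lambda)}{s_k^2}=\im\bigl(\overline{B_\lambda(1)}B_\lambda(i)\bigr)-\im\bigl(\overline{A_\lambda(1)}A_\lambda(i)\bigr).\]

On the other hand, $\gamma_k$ differs from $\partial Q_k$ by $O(s_k)$ closed curves of bounded length. By Lemma~\ref{lem:additive}, $\dehn_{\gamma_k}(\lambda)$ is within $O(s_k)$ of the sum of $\dehn_P(\lambda)$ over the tiles $P$ inside $Q_k$. Pass to a subsequence along which the number of translates of each $P_j$ inside $Q_k$, divided by $s_k^2$, converges to a limit $f_j\ge 0$. At least one $f_j$ is positive, and
\[\sum_{j=1}^Nf_j\,\dehn_{P_j}(\lambda)=\im\bigl(\overline{B_\lambda(1)}B_\lambda(i)\bigr)-\im\bigl(\overline{A_\lambda(1)}A_\lambda(i)\bigr).\]
The right side is nonpositive whenever $\lambda$ satisfies the two linear equations $B_\lambda(1)=iB_\lambda(i)$ and $A_\lambda(1)=-iA_\lambda(i)$. By Theorem~\ref{thm:rank}, every such $\lambda$ vanishes on the period space of a tile with $f_j>0$. Hence $\rho(S)\le 2$.
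\end{proof}

\section{Conclusions}

We have associated to each unfolding of an admissible convex polyhedron a nonnegative Hermitian form, which adds under tiling and whose rank does not depend on the cuts. The rank is at most two for a periodic tile. As a result, almost all convex polyhedra, beginning with tetrahedra, have no periodically tiling unfolding and no refolding into a tetramonohedron. Together with the construction of Demaine et al.~\cite{DemDemDio-21}, this shows that a generic tetrahedron needs either two or three refolding steps to reach a tetramonohedron. We do not know which.

We have not excluded all nonperiodic tilings. If the tiles occur in infinitely many orientations, as in the pinwheel tiling~\cite{Rad-94}, or meet with infinitely many different offsets along their sides, then the maps $\lambda$ may be unbounded on the edges, and the proof of Theorem~\ref{thm:flc} breaks down. Is there a convex polyhedron none of whose unfoldings tiles the plane in any way?

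Finally, our twist requires that no integer combination of curvatures equal an odd multiple of $\pi$. This fails for many symmetric polyhedra, including boxes and the regular dodecahedron. Many symmetric polyhedra also have period rank at most two. It would be of interest to determine whether low rank is sufficient for a tiling unfolding to exist, or whether these polyhedra are subject to other obstructions.

\begin{thebibliography}{99}

\bibitem{Aki-07}
J.~Akiyama.
Tile-makers and semi-tile-makers.
\emph{American Mathematical Monthly}, 114:602--609, 2007.

\bibitem{AkiKuwLan-11}
J.~Akiyama, T.~Kuwata, S.~Langerman, K.~Okawa, I.~Sato, and G.~C. Shephard.
Determination of all tessellation polyhedra with regular polygonal faces.
In \emph{Computational Geometry, Graphs and Applications}, Lecture Notes in Computer Science 7033, pages 1--11. Springer, 2011.

\bibitem{AroORo-92}
B.~Aronov and J.~O'Rourke.
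Nonoverlap of the star unfolding.
\emph{Discrete \& Computational Geometry}, 8:219--250, 1992.

\bibitem{Deh-16}
M.~Dehn.
\"Uber die Starrheit konvexer Polyeder.
\emph{Mathematische Annalen}, 77:466--473, 1916.

\bibitem{DelMos-86}
P.~Deligne and G.~D. Mostow.
Monodromy of hypergeometric functions and non-lattice integral monodromy.
\emph{Publications Math\'ematiques de l'IH\'ES}, 63:5--89, 1986.

\bibitem{DemDemDio-21}
E.~D. Demaine, M.~L. Demaine, J.~Diomidova, T.~Kamata, R.~Uehara, and H.~A. Zhang.
Any regular polyhedron can transform to another by $O(1)$ refoldings.
arXiv:2109.03997, 2021.

\bibitem{DemKam-26}
E.~D. Demaine and T.~Kamata.
Almost all pairs of convex polyhedra have no common unfolding.
arXiv:2612.05415, 2026.

\bibitem{DemORo-07}
E.~D. Demaine and J.~O'Rourke.
\emph{Geometric Folding Algorithms: Linkages, Origami, Polyhedra}.
Cambridge University Press, 2007.

\bibitem{DiaORo-15}
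G.~Diaz and J.~O'Rourke.
Hypercube unfoldings that tile $\mathbb{R}^3$ and $\mathbb{R}^2$.
arXiv:1512.02086, 2015.

\bibitem{Epp-22}
D.~Eppstein.
Orthogonal dissection into few rectangles.
arXiv:2206.10675, 2022.

\bibitem{KenSmi-00}
R.~Kenyon and J.~Smillie.
Billiards on rational-angled triangles.
\emph{Commentarii Mathematici Helvetici}, 75:65--108, 2000.

\bibitem{LagMoe-95}
J.~C. Lagarias and D.~Moews.
Polytopes that fill $\mathbb{R}^n$ and scissors congruence.
\emph{Discrete \& Computational Geometry}, 13:573--583, 1995.

\bibitem{LanWin-16}
S.~Langerman and A.~Winslow.
Polycube unfoldings satisfying Conway's criterion.
In \emph{19th Japan Conference on Discrete and Computational Geometry, Graphs, and Games}, 2016.

\bibitem{Rad-94}
C.~Radin.
The pinwheel tilings of the plane.
\emph{Annals of Mathematics}, 139:661--702, 1994.

\bibitem{SmiMyeKap-24}
D.~Smith, J.~S. Myers, C.~S. Kaplan, and C.~Goodman-Strauss.
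An aperiodic monotile.
\emph{Combinatorial Theory}, 4(1), 2024.

\bibitem{Thu-98}
W.~P. Thurston.
Shapes of polyhedra and triangulations of the sphere.
In \emph{The Epstein Birthday Schrift}, Geometry \& Topology Monographs 1, pages 511--549, 1998.

\end{thebibliography}

\end{document}
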